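\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\np}{\textsf{NP}}
\newcommand{\qp}{\textsf{QP}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\eps}{\epsilon}

\title{The Thinnest Path Problem with Unit Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ nodes in the plane, each able to transmit to a disk around itself, the \emph{thinnest path problem} asks for a route between two nodes that is overheard by as few nodes as possible. The problem was known to be \np-complete for unequal ranges in the plane and for equal ranges in three dimensions. We settle the remaining case of equal ranges in the plane. If all nodes use radius one, the problem is \np-complete, and so is the secluded path problem in unit disk graphs. If nodes may use any radius up to one, it is as hard to approximate as label cover. We also find the exact point at which approximation schemes cease to exist. There is a quasi-polynomial time approximation scheme when all radii are within a factor $\sqrt3$ of each other, and the problem is APX-hard for every larger factor.
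\end{abstract}

\section{Introduction}
Let $V$ be a set of $n$ points in the plane, called \emph{nodes}, and let each node $u$ have an interval $[r^-(u),r^+(u)]$ of permitted radii. All numbers are rational. A \emph{hop} is a pair $e=(u,v)$ of distinct nodes with $|uv|\le r^+(u)$. We call $u$ its \emph{tail} and $v$ its \emph{head}. Its disk $D(e)$ is the closed disk with center $u$ and radius $\max\{r^-(u),|uv|\}$. For a set $F$ of hops, $\cov(F)$ denotes the nodes \emph{covered} by their disks. The \emph{width} of a path is the number of nodes covered by its hops. In the \emph{thinnest path} problem of Gao, Zhao and Swami~\cite{gao}, we are given distinct nodes $s,t$ and seek an $s$--$t$ path of minimum width.

The problem models private routing in a wireless network, where every node inside a transmission disk hears the message. The most basic networks have identical devices, and they come in two kinds. With \emph{fixed power}, $r^-=r^+=1$, the network is a unit disk graph. With \emph{power control}, $r^-=0$ and $r^+=1$, it is a unit disk hypergraph. In general we call $\rho=\max r^+/\min r^-$ the \emph{spread} of the radii.

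With fixed power, this is the geometric case of the \emph{secluded path} problem~\cite{chechik}, which asks for an $s$--$t$ path with the smallest closed neighborhood in a graph. The only difference is that secluded path also counts the neighbors of $t$. Gao et al.\ proved \np-completeness for disks of unequal ranges in the plane and for unit balls in three dimensions. Their results leave open both kinds of unit disk networks in the plane, and we know of no later work that decides either one. We prove the following.

\begin{itemize}
\item Thinnest path and secluded path are \np-complete in unit disk graphs, even when the coordinates are given.

\item In unit disk hypergraphs, thinnest path is \np-complete. It has no polynomial-time $2^{\log^{1-\delta}n}$-approximation for any $\delta>0$, unless \np{} is contained in quasi-polynomial time (\qp).

\item For spread at most $\sqrt3$, and in particular for unit disk graphs, there is a quasi-polynomial time approximation scheme (QPTAS). For every larger bound on the spread the problem is APX-hard, even with only two fixed radii.
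\end{itemize}

The value $\sqrt3$ is the threshold above which distant parts of an optimal path may have to cross. Up to this value, we can contract pieces of the path to obtain a planar graph, and recurse on its separators. Beyond it, a later part of the path can jump over an earlier part without creating a shortcut. The first hardness result uses no crossings, while the other two are built on them.

\subparagraph{Related Work}
Gao et al.~\cite{gao} solve the problem on a line and give an $O(\sqrt n)$-approximation in general. They also give a constant ratio for geometric networks, where the constant depends on how large the ranges are compared with the smallest radius or the spacing of the nodes. Chechik, Johnson, Parter and Peleg~\cite{chechik} show that secluded path in general graphs is hard to approximate within $2^{\log^{1-\delta}n}$, and that it is polynomial in unweighted undirected graphs of bounded degree. Parameterized versions are studied in~\cite{fomin,hanaka}, and a visibility version in~\cite{buchin}.

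In the related \emph{barrier resilience} problem~\cite{korman}, one seeks an arbitrary curve that meets the fewest disks. Our reductions need the path to stop at prescribed points, so they do not apply to that problem.

Section~\ref{sec:hard} contains the three reductions. Section~\ref{sec:simple} records a property of optimal paths and a simple approximation that follows from it. Section~\ref{sec:qptas} gives the approximation scheme.

\section{Hardness of Thinnest Path}\label{sec:hard}
In each reduction, the nodes meant to carry the message are called \emph{relays}, and $N$ is their number. A \emph{cluster} at a point $z$ is a set of nodes in a tiny disk around $z$. The disk is chosen so small that the strict inequalities we prove for $z$ hold for all its nodes, and that a hop leaving the cluster covers all of it. Polynomially many bits suffice for this. A \emph{guard} is a cluster too large for a good path to cover, a device also used in~\cite{chechik}. Removing a loop never increases the width, so we may assume that paths are simple. We write $\tau(H)$ for the size of a minimum vertex cover of a graph $H$.

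We start with unit disk graphs. Computing $\tau(H)$ is \np-hard for planar graphs $H$ of maximum degree three~\cite{garey}. For such a graph one can find in polynomial time a subdivision $\Gamma$ that is a subgraph of a grid of polynomial size~\cite{valiant}. On each edge of $H$, replace one grid edge by a path of five edges and every other grid edge by a path of four edges. Call the result $H'$. Each edge of $H$ has now been subdivided an even number of times. Subdividing an edge twice raises $\tau$ by exactly one, so computing $\tau(H')$ is \np-hard.

Move each grid point $(p,q)$ to $(2(p-q),\,2(p+q)+1)$. By first translating $\Gamma$, we may assume that its vertices land in $[4,X-4]\times[1,Y-1]$ for even integers $X,Y$. The \emph{rows} are the segments $[0,X]\times\{y\}$ for $y=0,2,\dots,Y$. A \emph{span} is the part of a row between consecutive even abscissae. Every grid edge now joins some $(x,y-1)$ to $(x\pm2,y+1)$, so it projects vertically onto a span of row $y$. Different grid edges project onto different spans. We place the following nodes, all with radius one.

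\begin{enumerate}
\item \emph{Relays.} Divide each span into four equal parts, or into five if its grid edge was replaced by five edges. Put relays at the division points and at the ends of the span. Put one more relay at distance one above an end of each row, using the right end for $y=0$ and then alternating sides. The last of these is $t$, and $s=(0,0)$.

\item \emph{Listeners.} A vertex of $\Gamma$ at $(x,y)$ is \emph{represented} by the two relays $(x,y\pm1)$, and gets a listener node at $(x,y)$. Every other vertex of $H'$ is represented by the corresponding relay $(x,y)$ inside its span, and gets a listener at $(x,y+19/20)$.

\item \emph{Guards.} For a listener with abscissa $x$ between rows $y$ and $y+2$, put a guard of size $N+|V(H')|+1$ at $(x+1/20,\,y+1)$.
\end{enumerate}

\begin{lemma}\label{lem:udg}
The minimum width of an $s$--$t$ path is $N+\tau(H')$.
\end{lemma}
\begin{proof}
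Consecutive relays of a row are $2/5$ or $1/2$ apart. Since $(2/5)^2+(19/20)^2>1$, the relays within distance one of a listener are exactly those representing its vertex. The abscissae of relays are multiples of $1/10$, so no relay covers a guard node. On the other hand, a listener or guard node that transmits covers a whole guard. A path of width at most $N+|V(H')|$ therefore uses only relays.

Such a path traverses every row from end to end. It cannot skip two consecutive relays, because this needs a hop of length at least $6/5$. In particular it covers all $N$ relays. Each edge of $H'$ is represented by two consecutive relays, so the vertices whose listeners are covered form a vertex cover. The width is thus at least $N+\tau(H')$.

Conversely, let $C$ be a vertex cover of $H'$. Visit the relays in order, skipping those that represent vertices outside $C$. If two consecutive relays both represent vertices, then these vertices are adjacent in $H'$, so at most one of the two is skipped. Hence all hops have length at most one, and the width is $N+|C|$.
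\end{proof}

The only neighbor of $t$ is its predecessor on the path, so here the width equals the size of the closed neighborhood. Membership in \np{} is clear.

\begin{theorem}
Thinnest path and secluded path are \np-complete in unit disk graphs in the plane.
\end{theorem}

\subsection{Hardness of Approximation}
Fix $\rho>\sqrt3$ and a rational $h$ with $\sqrt3/2<h\le\min\{\rho/2,9/10\}$. Suppose that an early part of the path hops from $(-1/2,0)$ to $(1/2,0)$ with radius one. A later part can hop from $(0,-h)$ to $(0,h)$ with radius $2h$. The early relays cannot reach the later ones, because $1/4+h^2>1$. Unequal radii are also used to realize crossings in~\cite{gao}. We combine these crossings with a standard encoding of incidences by points where rows meet columns, used for instance in~\cite{kumar}.

Vertex cover is APX-hard in cubic graphs~\cite{alimonti}. Let $H$ be a cubic graph with $\nu$ vertices and $m$ edges, and let $X=20\nu+20$ and $Y=20m+20$. Nodes have fixed radius one unless stated otherwise.

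\subparagraph{Rows}
For the $k$th edge, draw the boundary of the rectangle $[\frac12,X+\frac12]\times[20k,20k+10]$. Name its two horizontal sides after the endpoints of the edge. Join consecutive rectangles by vertical segments, alternately on the left and right, so that each rectangle is entered and left at opposite corners. Do this so that the last one is left at its top right corner. From there, continue up to height $Y$ and then left to $(20\nu+10+\frac12,\,Y)$. Place relays at unit spacing on this drawing, including its corners. The first entry corner is $s$.

\subparagraph{Columns}
For the $j$th vertex, draw the boundary of $[20j,20j+10]\times[0,Y]$. Name its vertical sides \emph{in} and \emph{out}. Join these rectangles in the same way by horizontal segments, starting from the corner $(20\nu+10,Y)$ and moving left. The last exit corner is $t$. Place relays at the integer points of this drawing. Wherever it crosses a row, at a point $(x,y)$, replace the relay by two relays $(x,y\pm h)$ with fixed radius $2h$.

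\subparagraph{Clusters}
All clusters have size $N$. Let $u$ be a vertex whose \emph{in} and \emph{out} sides have abscissae $x$ and $x'$. Put one cluster at $(x+\frac9{10},10)$ and three at $(x'+\frac9{10},10)$. For each of the three horizontal sides named $u$, say at height $y$, put a \emph{shared} cluster at $(x+\frac32,\,y+\frac9{10})$.

\begin{lemma}
A path of width $W$ yields a vertex cover of size at most $W/N-3\nu$. Moreover, some path has width at most $N(3\nu+\tau(H)+1)$.
\end{lemma}
\begin{proof}
Each cluster reaches only one relay, and for a shared cluster this is a row relay. The only hop from a row relay to a column relay is the one into $(20\nu+10,Y)$. A simple path uses this hop once, so it passes through the rows first and the columns afterwards. It visits no cluster. Consequently it chooses one horizontal side for each edge and one vertical side for each vertex, and all such choices are possible.

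The shared cluster at $(x+\frac32,y+\frac9{10})$ is covered by the relays $(x+\frac32,y)$ and $(x,y+h)$, and by no other relay. Each of them transmits exactly when its side is chosen. The other clusters are covered exactly when their vertical side is chosen.

Let $C$ be the set of vertices for which the path chooses \emph{in}. A vertex of $C$ accounts for four covered clusters. A vertex outside $C$ accounts for three, plus one for each edge that chooses it. The total is $3\nu+|C|+b$, where $b$ counts the edges that choose a vertex outside $C$. Adding these chosen vertices to $C$ gives a vertex cover of size at most $|C|+b$. Conversely, a minimum vertex cover $C$ allows $b=0$, and the relays add at most $N$ to the width.
\end{proof}

Since $\tau(H)\ge\nu/2$, a $(1+\eps)$-approximate path gives a vertex cover of size at most $(1+8\eps)\tau(H)+1$. The additive term is negligible for large $\nu$.

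\begin{theorem}\label{thm:apx}
There is an $\eps_0>0$ such that, for every $\rho>\sqrt3$, it is \np-hard to approximate thinnest path within $1+\eps_0$ on instances with two fixed radii and spread at most $\rho$.
\end{theorem}

\subsection{Hardness with Power Control}\label{sec:power}
We reduce from \emph{Min-Rep} with projection constraints, a minimization version of label cover. The input is a bipartite graph with $m$ edges in which every vertex has its own nonempty set of labels. The $i$th edge has a map $\pi_i$ from the labels of its left endpoint to those of its right endpoint. A \emph{cover} is a set of labels that contains, for each $i$, some pair $a,\pi_i(a)$. Finding a smallest cover is \np-hard. For every $\delta>0$, it has no polynomial-time $2^{\log^{1-\delta}n}$-approximation on inputs of size $n$, unless $\np\subseteq\qp$~\cite{kortsarz}.

The path will have one \emph{stage} for each edge. In stage $i$ it must pay two \emph{tolls}, for labels $a$ and $\pi_i(a)$. A toll is a hop that covers the cluster of its label. Different stages approach this cluster at very different scales, which lets them share it without creating shortcuts.

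\subparagraph{The drawing}
Number the labels $1,\dots,L$, with the left labels first. Let $Y=100m$ and $\Delta=3Y+3mL$. The \emph{box} of label $\ell$ is the axis-parallel square of side $2Y$ centered at $(\ell\Delta,0)$. Outside the boxes, all tracks follow integer grid lines.

Stage $i$ has two vertical \emph{buses}, at $x=-i$ and $x=(L+1)\Delta+i$. From the left bus starts one \emph{lane} for each label $a$ in the domain of $\pi_i$. Number the lanes $1,2,\dots$ from the bottom, so that each \emph{class} of lanes with the same value $\pi_i(a)$ is consecutive. The lane of $a$ will \emph{visit} the box of $a$. Just after the last left box, the lanes of each class end on a common vertical segment. Only the lowest one continues. It visits the box of $\pi_i(a)$ and ends on the right bus.

Let $p(i,\ell)$ be the lane of stage $i$ that visits box $\ell$, or $0$ if there is none. Over the $x$-range of that box, lane $p$ runs at height
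\[
(p-p(i,\ell))\Delta-Y-i .
\]
Between consecutive boxes, all lanes of a stage shift by the same amount, each with one vertical segment. Upper lanes turn first when moving up, and lower lanes turn first when moving down, so the lanes stay disjoint. There is room to give all vertical segments different abscissae. From the visiting lane we delete the part between $x=\ell\Delta-i$ and $x=\ell\Delta+i$, and extend the two loose ends vertically to the bottom of the box.

All buses end at a common height above the lanes. Odd stages are directed from the top of the left bus to the top of the right bus, and even stages the other way. A final unit segment leads from the end of each stage to the start of the next. The first stage starts at $s$ and the last ends at $t$. Lanes of different stages have different heights modulo $\Delta$. So, apart from these junctions, different stages meet only in perpendicular crossings.

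\subparagraph{Inside a box}
Take the center of the box as origin, and let $\lambda_i=100^{\,i-m-1}$. We describe a visit by an odd stage $i$; for even stages take the mirror image. The track enters at $(-i,-Y)$ and follows a straight \emph{ray} to $\lambda_i(-i,-Y)$. It then follows the \emph{incoming crown}
\[
\lambda_i(-i,-Y),\quad \lambda_i(-Y,-Y),\quad \lambda_i(-Y,Y),\quad \lambda_i(0,2Y).
\]
The \emph{toll} is a single hop from there to $(0,4\lambda_iY-\eta)$, where $\eta>0$ is tiny. The track continues along the \emph{outgoing crown}
\[
(0,4\lambda_iY-\eta),\quad 5\lambda_i(Y,Y),\quad 5\lambda_i(Y,-Y),\quad 5\lambda_i(i,-Y),
\]
and leaves along a ray to $(i,-Y)$.

Place relays on the rays and crowns, including their corners, so that the hop from a relay $z$ to the next has length at most $|z|/(100Y)$. This takes $O(mY)$ relays per visit. Choose $\eta<\lambda_1/100$ so that $|z|<2\lambda_iY-\eta$ for all relays $z$ of incoming crowns other than the tails of tolls.

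Put the cluster of the label at $(0,2\eta)$ and a guard at the origin. For each ray relay $\lambda(\pm i,-Y)$ with $\lambda<1$, put a guard at $\lambda(\pm(i-\frac13),-Y)$.

\subparagraph{Outside the boxes}
Let $\beta=1/100$, and place relays along the tracks at all multiples of $\beta/4$. Within a rectangle that contains the drawing with a unit margin, put a guard at every point of $\frac1{10}\mathbb Z^2$ that is outside the boxes and has no integer coordinate.

At each crossing, choose coordinates in which the earlier stage follows the $x$-axis and the later stage runs up the $y$-axis. Delete the later relays with $|y|<\beta$. Replace the earlier relays with $|x|<20\beta$ by relays at the odd multiples of $\beta/2$, and put a guard at distance $1.05\beta$ above each of them.

Label clusters have size $M=N+1$, and guards have size $ML$. Every node may use any radius. Scaling the finished construction to diameter at most one makes it a unit disk hypergraph. The number of nodes and the bit length of their coordinates are polynomial.

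Call a hop \emph{intended} if it goes from a relay to the next one along a directed track.

\begin{lemma}\label{lem:intended}
Intended hops cover no guard node. A toll covers the cluster of its own label and no other label node, and the remaining intended hops cover no label node.
\end{lemma}
\begin{proof}
The disk of a toll lies deep inside its box and has lowest point $(0,\eta)$. It contains the label cluster, and it avoids the guards of the box because their centers have $y\le0$. Every other intended hop has length at most $2\beta$, and avoids the label cluster and the central guard.

The guards at grid points are at distance at least $1/10$ from all tracks. At a crossing, the disks of the earlier stage and of the hop from $(0,-\beta)$ to $(0,\beta)$ lie in $y\le\beta$. The other disks of the later stage lie in $|x|\le\beta/4$. All of them miss the guards of the crossing.

Finally, consider the guard of the ray relay $\lambda(\pm i,-Y)$. The points within distance $\lambda/4$ of this guard satisfy $i-0.6<Y|x|/|y|<i-0.05$. Inside the box, the only tracks in this downward wedge are crowns of earlier stages, and these have norm less than $\lambda Y/10$. Just below the box the wedge contains no track. So no track comes within $\lambda/4$ of the guard. By the bounds on hop lengths, an intended hop other than a toll that covered the guard would have length less than $\lambda/4$, which is impossible.
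\end{proof}

Call a hop \emph{safe} if it covers no entire guard. Deleting the tolls splits each stage into \emph{regions}: an entry region, one middle region for each class, and an exit region.

\begin{lemma}\label{lem:safe}
A safe hop between relays of different regions does one of the following.
\begin{enumerate}
\item It goes to an earlier stage.
\item It goes from the exit region of a stage to the entry region of the next.
\item It goes from the region after a toll back to the region before it.
\item It goes from the region before a toll to the region after it, and covers the cluster of that label.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that the tail is not in the interior of a box. It has a guard within $\sqrt2/10$, so the hop is shorter than $0.15$. It can therefore change regions only at a junction of consecutive stages or at a crossing. Near a crossing, each earlier relay has a guard at distance $1.05\beta$, while the later relays are at distance at least $\sqrt5\,\beta/2>1.05\beta$. Hence the hop is of type 1 or 2.

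If the tail is a ray relay $\lambda(\pm i,-Y)$ with $\lambda<1$, its guard makes the hop shorter than $\lambda/2$. The head is on the same side of the vertical axis and satisfies $|Y|x|/|y|-i|<0.6$. It thus belongs to the same region or to an earlier stage.

Now let the tail $z$ be on a crown of stage $i$. Because of the central guard, the head has norm less than $2|z|+\eta<15\lambda_iY$. It is inside the box, and it is not in a later stage, whose relays have norm at least $100\lambda_iY$. If $z$ is on the outgoing crown, the hop is of type 1 or 3.

Let $z$ be on the incoming crown. All points of the outgoing crown and ray have norm at least $4\lambda_iY-\eta$. By the choice of $\eta$, they can be reached only if $z$ is the tail of the toll. In that case the hop is at least as long as the toll, so it covers the label cluster. The hop is therefore of type 1 or 4.
\end{proof}

\begin{lemma}
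A cover $C$ yields a path of width less than $M(|C|+1)$. A path of width $W$ yields a cover of size at most $W/M$.
\end{lemma}
\begin{proof}
Given $C$, follow intended hops and use only tolls of labels in $C$. By Lemma~\ref{lem:intended}, the width is at most $N+M|C|$.

Conversely, if a path has an unsafe hop, then $W\ge ML$ and we take all labels. Otherwise the path uses only relays, since no safe hop leads from a guard or label node to a relay. By Lemma~\ref{lem:safe}, the path reaches the exit region of each stage $i$, and does so before it sees any later stage. Its first hop into that region is of type 4 and comes from some middle region. It entered this middle region from the entry region, again by a hop of type 4. These two hops cover the clusters of some pair $a,\pi_i(a)$. So the labels whose clusters are fully covered form a cover.
\end{proof}

Thus the minimum width determines the size of a smallest cover, and an $\alpha$-approximate path gives a $2\alpha$-approximate cover. The polynomial growth in size is absorbed by changing $\delta$.

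\begin{theorem}\label{thm:power}
Thinnest path is \np-complete in unit disk hypergraphs in the plane. For every $\delta>0$, it has no polynomial-time $2^{\log^{1-\delta}n}$-approximation unless $\np\subseteq\qp$.
\end{theorem}

\section{\boldmath An $O(1+\log\rho)$-approximation Algorithm}\label{sec:simple}
From now on, nodes may have nonnegative weights $w$, and the width of a path $P$ is $w(\cov(P))$. Our algorithms then also apply to secluded path in unit disk graphs. The closed neighborhood of $t$ is paid for by every path, so we can set its weights to zero.

Among all optimal paths, fix one with the fewest hops. Call it $P^*$, and let $e_i=(v_i,v_{i+1})$ be its hops.

\begin{lemma}\label{lem:reduced}
If $j\ge i+2$, then $v_j\notin D(e_i)$.
\end{lemma}
\begin{proof}
Otherwise $(v_i,v_j)$ is a hop whose disk is contained in $D(e_i)$. Using it saves a hop without increasing the width.
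\end{proof}

As in~\cite{chechik,gao}, one can give each hop $e$ the length $w(\cov(\{e\}))$ and return a shortest path. Its width is at most its length, which is at most the length of $P^*$.

Consider the hops of $P^*$ that cover a given node and have radius in $[r,2r)$. Their tails lie within $2r$ of the node. By Lemma~\ref{lem:reduced}, tails whose indices have the same parity are more than $r$ apart. Comparing areas, there are at most $25$ of each parity. Summing over dyadic values of $r$ bounds how often the length of $P^*$ counts each node.

\begin{lemma}
The shortest path has width at most $50(1+\log_2\rho)$ times the optimum.
\end{lemma}

With power control, the same argument applies with $\rho$ replaced by the ratio of the largest to the smallest distance between nodes. So this ratio has to be superpolynomial in the instances of Theorem~\ref{thm:power}.

\section{\boldmath A QPTAS for Spread at Most $\sqrt3$}\label{sec:qptas}
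We now scale the instance so that all permitted radii lie in $[1,\sqrt3]$. We first show that any set of hops of $P^*$ can be split into two balanced parts that cover little common weight. We then search for these splits by dynamic programming. This use of separators of an unknown optimum follows Adamaszek and Wiese~\cite{adamaszek}.

\subsection{Splitting an Optimal Path}
We identify each hop with the segment between its endpoints.

\begin{lemma}\label{lem:cross}
If $j\ge i+3$, then the hops $e_i$ and $e_j$ are disjoint.
\end{lemma}
\begin{proof}
Suppose they share a point $p$. Let $r=|v_iv_{i+1}|$ and $x=|pv_{i+1}|$. We claim that one of the disks $D(e_i),D(e_{i+1})$, say with center $z$ and radius $R$, satisfies $R^2-|pz|^2\ge3/4$.

If $x\le1/2$, take $D(e_{i+1})$. If $x>1/2$ and $r<1$, then $|pv_i|<1/2$ and we take $D(e_i)$. If $x>1/2$ and $r\ge1$, we again take $D(e_i)$, since
\[
r^2-(r-x)^2\ \ge\ r^2-(r-\tfrac12)^2\ =\ r-\tfrac14\ \ge\ \tfrac34 .
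\]
Every chord of this disk through $p$ has length at least $2\sqrt{3/4}=\sqrt3$. By Lemma~\ref{lem:reduced}, both endpoints of $e_j$ are outside the disk. So $e_j$ strictly contains such a chord and is longer than $\sqrt3$, a contradiction.
\end{proof}

We use the planar separator theorem~\cite{lipton}: the vertices of a vertex-weighted planar graph on $g$ vertices can be partitioned into $\mathcal A,\mathcal B,\mathcal X$, where $|\mathcal X|\le2\sqrt{2g}$, no edge joins $\mathcal A$ to $\mathcal B$, and each of $\mathcal A,\mathcal B$ has at most two thirds of the weight.

\begin{lemma}\label{lem:split}
Let $k\ge1$ be an integer and $q=(1300k)^2$. Let $S$ be a nonempty set of hops of $P^*$, and let $w'$ be any nonnegative weights on the nodes. There is a partition $S=Z\cup S_1\cup S_2$ such that
\begin{enumerate}
\item $|Z|\le4q$ and $|S_1|,|S_2|\le\frac34|S|$,
\item no hop of $S_1$ is consecutive on $P^*$ with a hop of $S_2$, and
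\item $w'(\cov(S_1)\cap\cov(S_2))\le w'(\cov(S))/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=w'(\cov(S))$. For each hop $e$ of $P^*$, let $b(e)$ be the $w'$-weight of the nodes of $\cov(S)$ within distance $3\sqrt3$ of its tail. By Lemma~\ref{lem:reduced}, a disk of radius $3\sqrt3$ contains at most $2(6\sqrt3+1)^2<260$ tails. Hence the numbers
\[
\mu(e)=\frac{b(e)}{260\,W}+\frac{|\{e\}\cap S|}{|S|}
\]
sum to at most $2$. If $W=0$, we omit the first term.

Scan $P^*$ and mark the current hop whenever the sum of $\mu$ since the last mark reaches $1/q$. Afterwards, also mark the successor of each of these hops. At most $4q$ hops are marked, and we let $Z$ be the marked hops of $S$. A \emph{run} is a maximal sequence of consecutive unmarked hops. There are at most $3q$ runs, and each has $\mu$-value less than $1/q$. Any two runs are separated by at least two marked hops. By Lemma~\ref{lem:cross}, the runs are therefore pairwise disjoint connected subsets of the plane.

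A \emph{link} is a segment of length at most $2\sqrt3$ joining the tails of two unmarked hops. Let $A$ be the plane graph formed by the arrangement of all runs and links. Every vertex of $A$ can reach a run by a route of length at most $\sqrt3$ in $A$. Grow a shortest path forest from the vertices on runs, and assign each vertex to the run containing its root. The vertices assigned to one run induce a connected subgraph. Contracting these subgraphs gives a planar graph $B$ whose vertices are the runs.

Weight each run by its number of hops from $S$, and apply the separator theorem to $B$. We obtain $\mathcal A,\mathcal B,\mathcal X$ with $|\mathcal X|\le5\sqrt q$. Let $S_1$ consist of the hops of $S$ in the runs of $\mathcal A\cup\mathcal X$, and $S_2$ of those in the runs of $\mathcal B$. Property 2 holds because consecutive unmarked hops are in the same run. The runs of $\mathcal X$ contain at most $5|S|/\sqrt q\le|S|/12$ hops of $S$, which gives property 1.

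For property 3, let a node $u$ be covered by a hop of $S_1$ and a hop of $S_2$. Both tails are within $\sqrt3$ of $u$. They are thus joined by a link, all of whose points are within $\sqrt3$ of $u$. The vertices along this link give a walk in $B$ from $\mathcal A\cup\mathcal X$ to $\mathcal B$, so one of them is assigned to a run in $\mathcal X$. This run passes within $2\sqrt3$ of $u$, and hence has a tail within $3\sqrt3$ of $u$. Therefore
\[
w'(\cov(S_1)\cap\cov(S_2))\ \le\ \sum_{R\in\mathcal X}\sum_{e\in R}b(e)\ \le\ 5\sqrt q\cdot\frac{260\,W}{q}\ =\ \frac Wk . \qedhere
\]
\end{proof}

\subsection{A $(1+\eps)$-Approximation Algorithm}
Let $F$ be a sequence of hops, which we think of as a guessed subsequence of the path. It leaves $|F|+1$ \emph{gaps}: from $s$ to the first tail, from each head to the next tail, and from the last head to $t$. The empty sequence has one gap, from $s$ to $t$. A gap is \emph{closed} if its two ends coincide.

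A subproblem is a pair $(F,J)$, where $J$ is the set of gaps that have to be filled with paths. The nodes in $\cov(F)$ count as already paid for. Carrying paid ranges in the state in this way is also done in~\cite{kumar}. We set $T_d(F,J)=0$ if all gaps in $J$ are closed. Otherwise $T_0(F,J)=\infty$, and for $d\ge1$,
\[
T_d(F,J)=\min_{F',J_1,J_2}\Big\{\,w(\cov(F')\setminus\cov(F))+T_{d-1}(F',J_1)+T_{d-1}(F',J_2)\Big\}.
\]
Here $F'$ is obtained by inserting at most $4q$ hops into the gaps of $J$, and $(J_1,J_2)$ is a partition of the gaps of $F'$ that arise from $J$.

By induction, a finite value $T_d(F,J)$ comes with walks that fill the gaps of $J$ and cover weight at most $T_d(F,J)$ outside $\cov(F)$. The next lemma bounds the value from above.

\begin{lemma}\label{lem:dp}
Let $F$ be a subsequence of $P^*$, and let $S$ be the set of hops of $P^*$ in the gaps of $J$. If $|S|<(4/3)^d$, then
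\[
T_d(F,J)\le(1+1/k)^d\,w(\cov(S)\setminus\cov(F)).
\]
\end{lemma}
\begin{proof}
If $S$ is empty, all gaps of $J$ are closed. This includes the case $d=0$. Otherwise, let $w'$ be zero on $\cov(F)$ and equal to $w$ elsewhere, and apply Lemma~\ref{lem:split}. Insert $Z$ into $F$ to obtain $F'$. By property 2, the hops in each resulting gap lie entirely in $S_1$ or entirely in $S_2$. This defines $J_1$ and $J_2$, with closed gaps assigned arbitrarily. Property 1 lets us apply induction to both parts, so
\begin{align*}
T_d(F,J)&\le w'(\cov(Z))+(1+1/k)^{d-1}\sum_{i=1,2}w'(\cov(S_i)\setminus\cov(Z))\\
&\le(1+1/k)^{d-1}\Big(w'(\cov(S))+w'(\cov(S_1)\cap\cov(S_2))\Big).
\end{align*}
Property 3 completes the proof.
\end{proof}

Given $0<\eps\le1$, let $d=\lceil\log_{4/3}n\rceil$ and $k=\lceil2d/\eps\rceil$. Compute $T_d$ for the empty sequence and its single gap, and remove loops from the resulting walk. Since $P^*$ has fewer than $n$ hops, Lemma~\ref{lem:dp} shows that the width is at most $e^{\eps/2}\le1+\eps$ times the optimum.

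Every sequence that occurs has at most $4qd=O(\eps^{-2}\log^3n)$ hops. So both the number of subproblems and the number of choices in each minimum are $n^{O(\eps^{-2}\log^3n)}$.

\begin{theorem}
For spread at most $\sqrt3$ and arbitrary nonnegative node weights, a $(1+\eps)$-approximate thinnest path can be computed in $n^{O(\eps^{-2}\log^3n)}$ arithmetic operations. The same holds for secluded path in unit disk graphs.
\end{theorem}

Together with Theorem~\ref{thm:apx}, this gives the threshold.

\begin{corollary}
Unless $\np\subseteq\qp$, thinnest path on instances of spread at most $\rho$ has a QPTAS if and only if $\rho\le\sqrt3$.
\end{corollary}

\section{Conclusion}
We have shown that thinnest path is \np-complete for identical devices in the plane, with or without power control. The two cases differ sharply in approximability: fixed power admits a QPTAS, while power control is as hard as label cover. We do not know whether the QPTAS can be improved to a PTAS, even for unit disk graphs. It would also be interesting to determine how the best approximation ratio grows with the spread beyond $\sqrt3$.

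\end{document}
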